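\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\h#1{\widehat{#1}}
\def\t#1{\widetilde{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}

\title{Completeness of the Lax pair conservation laws\\ of ABS lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the conservation laws given by the Lax pair of the Q4 equation are complete among all continuous conserved quantities of its real monotone solutions. No locality, smoothness or rate of decay is assumed. Every continuous conserved density is a uniform limit of linear combinations of Lax densities, constants and total differences. Modulo limits of total differences, these densities form a space isometric to $C[0,L]$. More generally, every continuous invariant of translation invariant states is a function of the Lax charges. The same holds for the other eight ABS equations, for quantities expressed through the coefficient of their common discrete Riccati equation.

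\vskip 6pt
\noindent{\bf Keywords}: conservation laws, completeness, Lax pairs, ABS lattice equations, quasi-local densities

\vskip 6pt
\noindent PACS: 02.30.Ik\\
MSC: 39A14, 39A36, 37K10
\end{abstract}

\section{Introduction}

The nine quadrilateral equations of the ABS list \cite{ABS} are consistent around a cube, so each of them supplies its own Lax pair. Zhang, Cheng and Sun \cite{ZCS} expanded these Lax pairs at a degenerate value of the spectral parameter and obtained an infinite sequence of local conservation laws for each equation. For seven equations the expansion is governed by one discrete Riccati equation, while A2 and Q4 need separate treatment. We call the resulting densities the \emph{Lax densities}.

Conservation laws of these equations have also been found by direct computation \cite{RH}, by the Gardner method \cite{RS,Rasin}, and from symmetries and recursion operators \cite{X,MWX}. The Lax pair approach has been extended to other systems \cite{CZ} and given a general form as formal diagonalisation \cite{HY,Mikh}. For H1, the Gardner laws are known to be distinct \cite{GH}. These works construct conservation laws or list them on a fixed stencil, and they leave open whether any are missing. A hydrodynamic description of an integrable lattice needs a complete list, see \cite{Spohn}. It is not enough to examine local densities for this purpose, since the XXZ spin chain has quasi-local charges outside its local family \cite{Prosen}.

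In this paper we prove completeness for densities of unlimited range. For Q4 we consider real solutions that wind monotonically around the projective line. They fill compact invariant phase spaces, on which the spectrum of the Lax operator is parametrised by an interval $[0,L]$. Our main results (Propositions \ref{P:3} and \ref{P:4}) are the following.
\begin{itemize}
\item The means of the Lax densities in a translation invariant state determine a probability measure on $[0,L]$. Every continuous conserved function of the state, linear or not, depends only on this measure.
\item Continuous conserved densities, modulo limits of total differences, correspond isometrically to continuous functions on $[0,L]$. The Lax densities and the constants span a dense subspace.
\end{itemize}
For the other eight equations we obtain the same statements for functions of the coefficient of the Riccati equation of \cite{ZCS}.

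The proof cuts a solution at singular edges and lets the finite pieces relax. Singular edges of Q4 were studied in \cite{ABS09,AJ}. The relaxation is an analogue of the convergence of the qd algorithm \cite{Rut} and of Moser's scattering theory for finite chains \cite{Moser}. The word ``carrier'' is borrowed from the box--ball system \cite{TM}, and the approximation by periodic rows follows the usual specification argument \cite{Sig}.

The paper is arranged as follows. In Sec.\,2 we formulate three properties of a lattice equation and deduce completeness from them. In Sec.\,3 we verify them, first for the seven equations with the common Riccati equation, then for A2, and finally for Q4. Sec.\,4 discusses the scope of the result.

\section{Preliminary and main idea}

For a function $u(n,m)$ we write $\t u=u(n+1,m)$, $\h u=u(n,m+1)$, $\Delta_nu=\t u-u$ and $\Delta_mu=\h u-u$. A conservation law is a relation
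\begin{equation}\label{CL}
\Delta_mF=\Delta_nJ
\end{equation}
valid on solutions. It is trivial if $F=\Delta_nH$ and $J=\Delta_mH$. We regard $m$ as time.

Fix numbers $\alpha\ge\beta\ge0$ and $L>0$. Let $\G$ be either $\Omega\Z$ with $\Omega>0$ (for Q4) or $\R$ (for the other equations). A \emph{row} is a real sequence $X=(X_n)_{n\in\Z}$, taken up to an additive constant from $\G$, whose \emph{excesses}
\[
\ell_n=X_{n+1}-X_n-\alpha
\]
lie in $[0,L]$. We call $X_n \bmod \G$ the \emph{phase} at $n$. For $\G=\R$ all conditions on phases below are void. With coordinatewise convergence of phases and excesses, the rows form a compact metrisable space. The shift is $(SX)_n=X_{n+1}$, and a row has period $N$ if $S^NX=X$.

The edge $n$ is \emph{singular} if $\ell_n=0$. A row is \emph{decoupled} if $\ell_n\ell_{n+1}=0$ for all $n$. The excesses of a decoupled row form a word in the \emph{letters} $(0)$ and $(\ell,0)$, $\ell>0$. To a decoupled row $D$ of period $N$ we attach the probability measure
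\begin{equation}\label{nuD}
\nu_D=\frac1N\sum_{n=1}^N\delta_{\ell_{n-1}+\ell_n}.
\end{equation}
It gives weight $2/N$ at $\ell$ to a letter $(\ell,0)$, and weight $1/N$ at $0$ to a letter $(0)$.

The first of our three properties comes from the Lax equation at a fixed real value of the spectral parameter.
\begin{itemize}
\item[(A)] For each phase and each $\ell\in[0,L)$ there is a map $G:[0,L-\ell)\to[\ell,L)$, jointly continuous in the phase, $\ell$ and the argument. It is an increasing bijection if $\ell>0$, and $G=0$ if $\ell=0$.
\end{itemize}
Let $G_n$ be the map for $(X_n,\ell_n)$. A \emph{carrier} of a row is a sequence with
\[
0\le y_n<L-\ell_n,\qquad y_{n+1}=G_n(y_n).
\]
Let $\cX^\circ$ be the set of rows that have a carrier and no singular edge. The phase space $\cX$ is the closure of $\cX^\circ$. It lies in the compact set $\cY$ of rows with $\ell_n+\ell_{n+1}\le L$ for all $n$. The other two properties concern the evolution.
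\begin{itemize}
\item[(B)] The step $m\to m+1$ is a homeomorphism $T$ of $\cX$ commuting with $S$, of the form $(TX)_n=X_n+\beta+k_n$. Here $k_n$ is continuous on $\cX$, and
\[
0\le k_n\le\ell_n,\qquad k_n=0\iff\ell_n=0,\qquad k_n=\ell_n\iff\ell_n\ell_{n+1}=0 .
\]
\item[(C)] There are conservation laws $\Delta_mF_j=\Delta_nJ_j$ with $F_j,J_j\in C(\cX)$, and functions $f_j\in C[0,L]$, such that the mean of $F_j$ on every periodic decoupled row $D\in\cX$ is $\int f_j\,d\nu_D$. The $f_j$ and the constants span a dense subspace of $C[0,L]$.
\end{itemize}
By (B) a solution is a continuous function of one row. Hence densities involving any number of rows are included among the functions on $\cX$.

A \emph{state} is an $S$-invariant Borel probability measure on $\cX$. The states form a weakly compact set $\cM$ on which $T$ acts. An \emph{invariant} is a continuous function $\Phi$ on $\cM$ with $\Phi\circ T=\Phi$. For example, $\sP\mapsto\int F_j\,d\sP$ is an invariant. We identify a periodic row $X$ with the uniform measure on its shifts, and write $\Phi(X)$ accordingly.

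In the rest of this section we assume (A), (B) and (C).

\begin{prop}\label{P:1}
{\rm(i)} Every row with a carrier belongs to $\cX$.

{\rm(ii)} The periodic rows in $\cX$ that have a singular edge are dense in $\cM$. So are the periodic rows in $\cX^\circ$.
\end{prop}

\begin{proof}
(i) Fix a finite window. Replace its zero excesses by $\epsilon>0$, increase the first value of the carrier by $\epsilon$, and recompute the carrier. For small $\epsilon$ the strict inequalities $y_n<L-\ell_n$ persist. Continue the window to the right by choosing $0<\ell_n<L-y_n$. Continue it to the left by choosing $0<\ell_{n-1}<y_n$ and $y_{n-1}=G_{n-1}^{-1}(y_n)>0$. The new row lies in $\cX^\circ$, and on the window it is as close to the given row as we wish.

(ii) Call a finite word with a given initial phase \emph{closed} if its last edge is singular and the carrier started at $0$ passes through it. The carrier then returns to $0$. So any concatenation of closed words with matching phases has a carrier, and lies in $\cX$ by (i).

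A window of a row in $\cX^\circ$, followed by a singular edge, is closed, because the $G_n$ are increasing. The letters with $\ell<L$ are closed at every phase. A fixed number of letters $(\ell,0)$ with $L/4\le\ell\le L/2$ can advance the phase by any prescribed amount modulo $\Omega$. We call such a word a \emph{connector}.

For $\sP\in\cM$ and every $N$ we have
\[
\sP=\int\frac1N\sum_{n=0}^{N-1}\delta_{S^nX}\,d\sP(X).
\]
On the right, approximate $\sP$ by the uniform measure on a finite list of rows in $\cX^\circ$. Take the window of length $N$ from each of these rows, and join the windows cyclically by singular edges and connectors. This gives a periodic row. For a test function of finitely many coordinates, the joints change the mean by $O(1/N)$. This proves the first claim.

In such a row, replace the zero excesses by $\epsilon$, and restore periodicity by changing one excess of a connector by $O(\epsilon)$. For a small fixed $\delta$ and all sufficiently small $\epsilon$, the carrier map over one period sends $[0,\delta]$ into itself. A fixed point gives a carrier, so the new row is in $\cX^\circ$.
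\end{proof}

\begin{prop}\label{P:2}
{\rm(i)} For every periodic $X\in\cX$ with a singular edge there are decoupled rows $X^\pm\in\cX$ of the same period such that $\Phi(X^+)=\Phi(X)=\Phi(X^-)$ for all invariants $\Phi$.

{\rm(ii)} Let $D$ be a periodic decoupled row with all excesses less than $L$. Then $\Phi(D)$ does not change when the letters of a period are permuted, the initial phase being fixed.
\end{prop}

\begin{proof}
(i) Put $\gamma=\alpha-\beta$. By (B),
\[
(S^{-1}TX)_n=X_n-\gamma-d_n,\qquad d_n=\ell_{n-1}-k_{n-1}\ge0,
\]
and $d_n=0$ if and only if $\ell_{n-1}\ell_n=0$. The $n$th excess of $S^{-1}TX$ is $k_n+d_n$, which vanishes if and only if $\ell_n=0$. So $S^{-1}T$ and its inverse preserve the set of singular edges.

Consider the real sequences
\[
Y^m=(S^{-1}T)^mX+m\gamma,\qquad m\in\Z .
\]
The number $Y^m_n$ is nonincreasing in $m$ and nondecreasing in $n$. It is independent of $m$ if $n$ is an endpoint of a singular edge. Every $n$ lies between two singular edges, so $Y^m$ has limits $X^\pm$ as $m\to\pm\infty$.

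Choose $m_i\to\pm\infty$ with $m_i\gamma\to0$ modulo $\G$. Then $(S^{-1}T)^{m_i}X\to X^\pm$. Hence $X^\pm\in\cX$ and $\Phi(X^\pm)=\Phi(X)$. Moreover $d_n(X^\pm)=\lim_i(Y_n^{m_i}-Y_n^{m_i+1})=0$, so $X^\pm$ are decoupled.

(ii) It suffices to exchange two different adjacent letters. Suppose first that they are $(a,0)$ and $(b,0)$. In each period, replace $(a,0,b,0)$ by $(a-\epsilon,\epsilon,b,0)$. For small $\epsilon>0$ this word is closed, and it advances the phase by the same amount. We obtain a periodic row $X\in\cX$. Only the two interior points of the block $(a-\epsilon,\epsilon,b)$ move in $Y^m$, and they move strictly. So $X^\pm$ agree with $D$ outside the block, and $X^+\ne X^-$.

By (i) and (C), both $\int f_j\,d\nu_{X^+}$ and $\int f_j\,d\nu_{X^-}$ equal the mean of $F_j$ on $X$. This mean tends to $\int f_j\,d\nu_D$ as $\epsilon\to0$. The density statement in (C) now gives $\nu_{X^+}=\nu_{X^-}\to\nu_D$. Thus, for small $\epsilon$, the blocks in $X^+$ and $X^-$ have the same two nonzero excesses $a',b'$, with $a'\to a$ and $b'\to b$. Being different, these blocks are $(a',0,b')$ and $(b',0,a')$. Letting $\epsilon\to0$ in $\Phi(X^+)=\Phi(X^-)$ proves the exchange.

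For the letters $(a,0)$ and $(0)$, use the word $(a-\epsilon,\epsilon,0)$. Its two limits are different, decoupled and of total excess $a$. They are therefore $(a,0,0)$ and $(0,a,0)$.
\end{proof}

For $\ell\in[0,L]$, let $\Pi_\ell$ be the state obtained from the row with excesses $\dots,\ell,0,\ell,0,\dots$ by averaging over the phase and the shift. It depends continuously on $\ell$. For a probability measure $\nu$ on $[0,L]$ put $\Pi_\nu=\int\Pi_\ell\,d\nu(\ell)$.

\begin{prop}\label{P:3}
For each state $\sP$ there is a unique probability measure $\nu_\sP$ on $[0,L]$ such that
\begin{equation}\label{moments}
\int F_j\,d\sP=\int f_j\,d\nu_\sP\qquad\text{for all }j .
\end{equation}
The map $\sP\mapsto\nu_\sP$ is continuous, affine and $T$-invariant, and it sends $\Pi_\nu$ to $\nu$. Every invariant satisfies
\begin{equation}\label{main}
\Phi(\sP)=\Phi(\Pi_{\nu_\sP}).
\end{equation}
Hence the invariants are exactly the continuous functions of $\nu_\sP$.
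\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{PhiD}
\Phi(D)=\Phi(\Pi_{\nu_D})
\end{equation}
for every periodic decoupled $D\in\cX$. By continuity we may assume that all excesses are less than $L$: shrink them slightly, take many periods, and close the phase with a connector.

Let $a_1\cdots a_r$ be the letters of one period. For a large integer $M$, form two periodic rows with the initial phase of $D$ and with periods
\[
W=\Bigl(\prod_{i=1}^r\prod_{t=1}^M c_{it}\,a_i^M\Bigr)c,\qquad
W'=(a_1\cdots a_r)^{M^2}\Bigl(\prod_{i,t}c_{it}\Bigr)c .
\]
The connector $c_{it}$ is chosen so that in $W$ the run $a_i^M$ after it starts at the phase $t\Omega/M$. The connector $c$ closes the period. The two words consist of the same letters, so $\Phi(W)=\Phi(W')$ by Proposition \ref{P:2}(ii).

The connectors occupy a fraction $O(1/M)$ of the edges. Hence $W'\to D$ in $\cM$ as $M\to\infty$. In $W$ the runs are long and their phases become equidistributed, so $W\to\Pi_{\nu_D}$. This proves \eqref{PhiD}.

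Now let $\sP\in\cM$. By Proposition \ref{P:1}, $\sP$ is the limit of periodic rows $X^{(i)}$ with singular edges. Let $D_i=(X^{(i)})^+$, and pass to a subsequence with $\nu_{D_i}\to\nu$. For every invariant,
\[
\Phi(\sP)=\lim\Phi(X^{(i)})=\lim\Phi(D_i)=\lim\Phi(\Pi_{\nu_{D_i}})=\Phi(\Pi_\nu).
\]
For the mean of $F_j$, the middle limit equals $\int f_j\,d\nu$ by (C). This proves \eqref{moments} and \eqref{main} with $\nu_\sP=\nu$. Uniqueness, continuity, affinity and invariance of $\nu_\sP$ follow from \eqref{moments} and the density statement in (C).

Finally, apply \eqref{PhiD} and (C) to rows made of many copies of $(\ell,0)$ and one connector. In the limit we get $\int F_j\,d\Pi_\ell=f_j(\ell)$. Thus $\nu_{\Pi_\nu}=\nu$.
\end{proof}

We call $F\in C(\cX)$ a \emph{conserved density} if $\int\Delta_mF\,d\sP=0$ for every state $\sP$. This holds whenever $F$ satisfies \eqref{CL} on $\cX^\circ$ with any function $J$ of the row, continuous or not. Indeed, the sum of $\Delta_mF$ over a period then vanishes on the periodic rows in $\cX^\circ$, and these are dense in $\cM$.

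\begin{prop}\label{P:4}
Let $F$ be a conserved density and put $f(\ell)=\int F\,d\Pi_\ell$. Then
\begin{equation}\label{trace}
\int F\,d\sP=\int f\,d\nu_\sP\quad(\sP\in\cM),\qquad
\inf_{H\in C(\cX)}\|F-\Delta_nH\|_\infty=\max_{[0,L]}|f| .
\end{equation}
The density $F$ is a uniform limit of finite sums $b_0+\sum_jb_jF_j+\Delta_nH$ with constant $b_j$. Every $f\in C[0,L]$ comes from a conserved density. Thus the conserved densities, modulo the closure of the total differences, form a Banach space isometric to $C[0,L]$.
\end{prop}

\begin{proof}
The first formula is \eqref{main} for $\Phi(\sP)=\int F\,d\sP$. Every $\nu$ occurs as some $\nu_\sP$, so $\max_\sP|\int F\,d\sP|=\max|f|$. This number is clearly a lower bound for the infimum in \eqref{trace}.

For the opposite bound, note that $A_N=\frac1N\sum_{n=0}^{N-1}F\circ S^n$ differs from $F$ by a total difference. Choose rows at which $|A_N|$ is maximal. Every limit point of the corresponding measures $\frac1N\sum_{n=0}^{N-1}\delta_{S^nX}$ is a state. Hence $\limsup\|A_N\|_\infty\le\max|f|$, which proves \eqref{trace}.

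To approximate $F$, apply \eqref{trace} to $F-b_0-\sum b_jF_j$, with $b_0+\sum b_jf_j$ uniformly close to $f$.

Given $f\in C[0,L]$, write $f=\sum_ig_i$, where each $g_i$ is a finite combination of $1$ and the $f_j$, and $\sum_i\max|g_i|<\infty$. By \eqref{trace}, $g_i$ comes from a conserved density of norm at most $\max|g_i|+2^{-i}$. The sum of these densities is conserved and gives $f$.
\end{proof}

\section{Completeness for ABS lattice equations}

Two observations will be used in verifying (B). First, if $0\le a_n,b_n\le C$, the recursion
\begin{equation}\label{CF}
g_n=\frac{a_n}{1+b_ng_{n+1}}
\end{equation}
has exactly one nonnegative solution, and this solution depends continuously on the coefficients. It exists by compactness, since each step maps $[0,C]$ into itself. Every solution satisfies $a_n/(1+C^2)\le g_n\le a_n$. So the logarithm of the ratio of two solutions, taken to be $0$ where $a_n=0$, is bounded. Each step contracts it by a factor at most $C^2/(1+C^2)$, hence it vanishes. Continuity follows from uniqueness and compactness.

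Second, let $R$ be the reflection $(RX)_n=-X_{-n}$. Suppose that for $X\in\cY$ the lattice equation has a unique solution with $0\le k_n\le\ell_n$, that the resulting map $T$ is continuous, and that $T$ and $R$ preserve $\cX^\circ$. Suppose also that $(RTX,RX)$ solves the equation whenever $(X,TX)$ does. The excesses of $TX$ are
\begin{equation}\label{lhat}
\h\ell_n=\ell_n-k_n+k_{n+1}\ge k_{n+1},
\end{equation}
so the reflected pair also satisfies the inequalities. Uniqueness gives $TRT=R$ on $\cX$. Therefore $T$ is a homeomorphism of $\cX$ with inverse $RTR$.

\subsection{H1, H2, H3, Q1, Q2, Q3 and A1 equations}

By \cite[Proposition 4]{ZCS}, for each of these equations the ratios $\theta=\t\phi_2/\phi_2$ and $\eta=\h\phi_2/\phi_2$ of the Lax eigenfunction satisfy
\[
\t\mu\,\t\theta\theta=(u-\t{\t u})\theta-z\mu,\qquad \eta=\omega(\sigma\theta+1).
\]
Here $\mu,\omega,\sigma$ are explicit functions of $u$ and its shifts, and $z$ (called $\varepsilon^2$ in \cite{ZCS}) is a function of the spectral parameter $r$. For H1 with lattice parameters $p,q$ one has $\mu=1$, $\omega=1/\sigma=\t u-\h u$ and $z=r-p$.

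Put $\rho=\mu/(u-\t{\t u})$ and $\theta=z\rho\Theta$. The Riccati equation becomes
\begin{equation}\label{Ric}
\Theta=1+zw\,\Theta\t\Theta,\qquad
w_n=\frac{\mu_{n+1}^2}{(u_n-u_{n+2})(u_{n+1}-u_{n+3})}.
\end{equation}
The Lax density $F_j$ is the coefficient of $z^j$ in $\ln\Theta$, where $\Theta=1+O(z)$. It is a polynomial in $w$ and its shifts. The first of these conservation laws is $\Delta_mw=\Delta_n(\sigma\rho)$.

Let $-c$ be the value of $z$ at $r=q$. For this $r$, the ratio $\phi_1/\phi_2=\h u$ solves the first half of the Lax pair and gives $\eta=0$. So $\Theta=1/(c\sigma\rho)$ solves \eqref{Ric} with $z=-c$. In terms of $k=\sigma\rho-1/c$, this fact and the first conservation law read
\begin{equation}\label{dLV}
w=k(1+c\t k),\qquad \h w=\t k(1+ck).
\end{equation}
This is the discrete-time Lotka--Volterra system \cite{HT}. It is the evolution that each of the seven equations induces on $w$.

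\begin{prop}\label{P:5}
Let $c>0$ and $L>0$, and take $\alpha=\beta=0$, $\G=\R$, $\ell_n=w_n$. Then \eqref{dLV} with $k\ge0$ has the properties {\rm(A)--(C)}, with the Lax densities $F_j$ and $f_j(\ell)=\ell^j/(2j)$, $j\ge1$. Every row with $0<w_n\le L/4$ lies in $\cX^\circ$. So Propositions \ref{P:3} and \ref{P:4} hold, and every bounded positive row is covered for large $L$.
\end{prop}

\begin{proof}
Property (A) holds with $G_w(y)=Lw/(L-y)$. If $w\le L/4$, this map sends $[0,L/2]$ into itself, and a carrier exists by compactness.

The first equation in \eqref{dLV} has the form \eqref{CF}. It determines $k$ uniquely and continuously, with the inequalities and equality cases required in (B). For $k>0$ the function
\[
H_k(y)=\frac{Lk(1+ck+cy)}{L+cLk-y}
\]
is an increasing bijection from $[0,L-k)$ to $[k,L)$. Substituting \eqref{dLV} gives
\begin{equation}\label{YB}
G_{\h w}(H_k(y))=\frac{\t k\,(L+cLk-y)}{L-k-y}=H_{\t k}(G_w(y)).
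\end{equation}
If $y$ is a carrier of a row in $\cX^\circ$, then $\h y_n=H_{k_n}(y_n)$ lies in $(0,L)$ and satisfies $\h y_{n+1}=G_{\h w_n}(\h y_n)$. This forces $\h y_n<L-\h w_n$, so $\h y$ is a carrier of the next row. The reflected row has the carrier $L-y_{-n}$, and the reflection exchanges the two equations in \eqref{dLV}. This proves (B).

With $L=1/z$ and $y=1/(z\Theta)$, the relation $\t y=G_w(y)$ is \eqref{Ric}. For $k\ne0$ and $v=k+1/c$ we find
\[
H_k(y)=y\,\frac{1+zv\Theta}{1+z\t v\t\Theta}.
\]
Since \eqref{YB} is a rational identity, it gives $\h\Theta/\Theta=(1+z\t v\t\Theta)/(1+zv\Theta)$ on $\cX^\circ$, and by continuity on $\cX$. Thus the $F_j$ have continuous fluxes. On a decoupled row $\Theta_n=1/(1-z\ell_n)$, so $F_j=\ell_n^j/j$, with mean $\int f_j\,d\nu_D$. The Weierstrass approximation theorem completes (C).
\end{proof}

\subsection{A2 equation}

The substitution $u=v^{(-1)^{n+m}}$ turns a solution $v$ of A2 into a solution $u$ of Q3 with $\delta=0$ \cite{ABS}. Define $w$ by \eqref{Ric} for this $u$. Proposition \ref{P:5} then applies to A2 without change.

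\subsection{Q4 equation}

We use the Jacobi form of Q4 \cite{Hiet}, as in \cite{ZCS}, with real modulus $\kappa<2$, $\kappa\ne-2$. Let $s$ be the solution of
\[
s'^2=s^4-\kappa s^2+1,\qquad s(0)=0,\quad s'(0)=1 .
\]
It is an odd elliptic function of order two. We denote its period lattice by $\Gamma$, and the Weierstrass function of $\Gamma$ by $\wp$. The function $s$ maps $\R/\Omega\Z$ increasingly onto the real projective line, where $\Omega=\int_\R(t^4-\kappa t^2+1)^{-1/2}dt$. If $\varpi$ is the second zero of $s$, the differential equation gives
\begin{equation}\label{half}
s(Z+\Omega/2)=-1/s(Z),\qquad s(Z+\varpi)=-s(Z).
\end{equation}
Put
\begin{align*}
\cQ(u,v,x,x';\alpha,\lambda)={}&s(\alpha)(uv+xx')-s(\lambda)(ux+vx')\\
&-s(\alpha-\lambda)\bigl[ux'+vx-s(\alpha)s(\lambda)(1+uvxx')\bigr].
\end{align*}
The Q4 equation with $p=s(\alpha)$ and $q=s(\beta)$ is $\cQ(u,\t u,\h u,\h{\t u};\alpha,\beta)=0$. We take
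\begin{equation}\label{range}
0<\beta<\alpha<\Omega/2,\qquad 0<L<\Omega-2\alpha,\qquad \G=\Omega\Z,\qquad u_n=s(X_n).
\end{equation}
The polynomial $\cQ$ is even. It is invariant under the permutations of its arguments to $(v,u,x',x)$ and to $(x',x,v,u)$.

We speak of ``the point $Z$'' for the point $s(Z)$ of the projective line. For real $Z$, let $\be(Z)$ be a real unit vector proportional to $(s(Z),1)^T$; its sign will not matter. Writing $\cQ$ in homogeneous coordinates, define the Lax matrix $\cL=\cL(X,V;\alpha,\lambda)$ by
\[
\cQ(\be(X),\be(V),x,x';\alpha,\lambda)=\det(x',\cL x).
\]
Up to a scalar factor this is the matrix of \cite[Sec.\,3.3]{ZCS}. As computed there,
\begin{equation}\label{det}
\det\cL=s(\lambda)s(\alpha-\lambda)\times(\text{a factor independent of }\lambda).
\end{equation}
At $\lambda=\alpha$ we have $\cQ=s(\alpha)(x-v)(x'-u)$, so $\cL$ has kernel $V$ and image $X$.

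The next statement records the well-known singular solutions of Q4 (cf.\ \cite{ABS09,AJ}) in the form we need.

\begin{prop}\label{P:6}
For $u=s(X)$ and $v=s(V)$, the polynomial $\cQ$ vanishes when $(x,x')$ is one of the pairs of points
\begin{equation}\label{pairs}
(X+\lambda,\,X+\lambda-\alpha),\quad (X-\lambda,\,X-\lambda+\alpha),\quad
(V+\lambda-\alpha,\,V+\lambda),\quad (V-\lambda+\alpha,\,V-\lambda).
\end{equation}
If $V=X+\alpha$, then $\cL$ annihilates the point $X+\lambda$ and its image lies in the point $V-\lambda$. If $\lambda$ is real and $\lambda,\alpha-\lambda\notin\frac{\Omega}{2}\Z$, then $\cL\ne0$ for all real $X,V$.
\end{prop}

\begin{proof}
Write $p=s(\alpha)$, $s_1=s(\lambda)$, $s_2=s(\alpha-\lambda)$. For the first pair, the coefficient of $v$ in $\cQ$ is
\[
pu-s_1x'-s_2x+ps_1s_2\,uxx' .
\]
This is an elliptic function of $X$, with at most simple poles for generic $\lambda$. By \eqref{half} its residues at $X=\Omega/2$, $\Omega/2-\lambda$ and $\Omega/2+\alpha-\lambda$ vanish, and it changes sign under $X\to X+\varpi$. So it has no poles and is zero. Replacing $X$ by $X+\Omega/2$ in this identity shows that the term of $\cQ$ without $v$ also vanishes. The other pairs follow from the symmetries of $\cQ$.

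If $V=X+\alpha$, the first and third pairs have the same $x$ and different $x'$. The second and fourth have the same $x'$ and different $x$. This gives the second claim.

The entries of $\cL$ are, up to sign, the homogenisations of $p(1+s_1s_2uv)$, $p(uv+s_1s_2)$, $s_1u+s_2v$ and $s_2u+s_1v$. If $s_1^2s_2^2\ne1$, the first two vanish only for $\{u,v\}=\{0,\infty\}$, and then the last two do not vanish. If $s_1^2\ne s_2^2$, the last two vanish only for $u=v\in\{0,\infty\}$, and then the first two do not vanish. The remaining case $s_1^2=s_2^2=1$ would give $\alpha\in\frac\Omega2\Z$.
\end{proof}

We now define the Lax densities in a form that is regular on singular edges. Let $\cL_n=\cL(X_n,X_{n+1};\alpha,\lambda)$, let $N_n$ be its adjugate, and put $\varepsilon=\lambda-\alpha$. We look for formal series in $\varepsilon$ with
\begin{equation}\label{formal}
N_n\phi_{n+1}=t_n\phi_n,\qquad \phi_n=\be(X_{n+1})+O(\varepsilon),\qquad \be(X_{n+1})\cdot\phi_n=1 .
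\end{equation}
At $\varepsilon=0$ the matrix $N_n$ has image $X_{n+1}$ and kernel $X_n$. On $\cY$ we have $0<X_{n+2}-X_n<\Omega$, so $t_n(0)\ne0$. Each coefficient of $\phi_n$ is then determined by lower coefficients of $\phi_{n+1}$. Hence \eqref{formal} has a unique solution, whose coefficients are continuous functions of finitely many $X_i$. We set
\begin{equation}\label{Fj}
\ln\frac{t_0(\varepsilon)}{t_0(0)}=\sum_{j\ge1}F_j\,\varepsilon^j .
\end{equation}
The same formal solution is used in \cite[Sec.\,3.3]{ZCS}, with a different normalisation and with the expansion parameter $s(\lambda)-p$. The multiplier there is $\det\cL_n/t_n$ up to these changes. By \eqref{det}, the densities $h_s(\boldsymbol\theta)$ of \cite{ZCS} and our $F_j$ span the same space modulo constants and total differences.

\begin{prop}\label{P:7}
Under the conditions \eqref{range}, the Q4 equation has the properties {\rm(A)--(C)}. The row $TX=\h X$ is the unique solution of the equation with
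\[
X_n+\beta\le\h X_n\le X_{n+1}+\beta-\alpha .
\]
In {\rm(C)} one can take the densities \eqref{Fj} with $j\ge2$, and
\begin{equation}\label{fj}
f_j(\ell)=C_j-\frac{2^{j-1}}{j!}\,\wp^{(j-2)}(2\alpha+\ell),
\end{equation}
where the $C_j$ are constants. Every real sequence with
\begin{equation}\label{natural}
X_{n+1}-X_n>\alpha\ \text{ for all }n,\qquad \sup_n(X_{n+2}-X_n)<\Omega
\end{equation}
lies in $\cX^\circ$ when $L$ is close enough to $\Omega-2\alpha$. So Propositions \ref{P:3} and \ref{P:4} hold for Q4, and every row \eqref{natural} is covered.
\end{prop}

\begin{proof}
A nonzero bilinear form that vanishes on three pairs, with distinct $x$ and distinct $x'$, defines an invertible M\"obius map. In the real case its orientation can be read from the two triples. We use this fact in Steps 1 and 2.

\smallskip
\emph{Step 1: property (A).} Put $\Lambda=(\Omega-L)/2\in(\alpha,\Omega/2)$. Let the coordinate $y\in\R/\Omega\Z$ at the site $n$ denote the point $X_n-\Lambda-y$. Let $G_n$ be the map induced by $\cL_n$ at $\lambda=\Lambda$. For $0<\ell_n<L$, the first three pairs \eqref{pairs} say that
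\[
0\mapsto\ell_n,\qquad L-\ell_n\mapsto L,\qquad L\mapsto L+\ell_n+2\alpha .
\]
Since $L+2\alpha<\Omega$, both triples are in increasing cyclic order. So $G_n$ maps $[0,L-\ell_n]$ increasingly onto $[\ell_n,L]$. For $\ell_n=0$ the matrix is nonzero, with kernel $y=L$ and image $y=0$. Joint continuity follows from that of $\cL$, and (A) is proved.

Under \eqref{natural} there is $\delta>0$ with $\ell_{n-1}+\ell_n\le\Omega-2\alpha-2\delta$. In the limit $\Lambda=\alpha$, the matrix has kernel $y=\Omega-2\alpha-\ell_n$ and image $y=\ell_n$. Hence, for $\Lambda$ close to $\alpha$, every $G_n$ maps $[\ell_{n-1},\ell_{n-1}+\delta]$ into $[\ell_n,\ell_n+\delta]$. A carrier exists by compactness.

\smallskip
\emph{Step 2: the next row.} Let $X\in\cY$ and write $\h X_n=X_n+\beta+k_n$. For $\ell_n>0$, use \eqref{pairs} with $\lambda=\beta$. The equation defines a map $k_{n+1}\mapsto k_n$ with
\[
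0\mapsto\ell_n,\qquad \Omega-2\alpha-\ell_n\mapsto0,\qquad \Omega-2\beta-\ell_n\mapsto-2\beta .
\]
It is therefore a decreasing bijection from $[0,\Omega-2\alpha-\ell_n]$ onto $[0,\ell_n]$. For $\ell_n=0$ the equation says that $k_n=0$ or $k_{n+1}=-2\beta$ modulo $\Omega$. The second alternative is excluded when $0\le k_{n+1}\le L$.

At the site $n$ choose a projective coordinate $g_n$, depending continuously on the row, that vanishes at $k_n=0$, is infinite at $k_n=\Omega-2\alpha-\ell_{n-1}$, and is positive in between. It is finite on $[0,\ell_n]$, because $\ell_{n-1}+\ell_n<\Omega-2\alpha$. In these coordinates the adjugate matrix acts as
\[
g_n=\frac{a'_n}{c'_n+b'_ng_{n+1}} .
\]
We have $c'_n\ne0$, since the point $k_{n+1}=0$ is never in the kernel and its image has finite $g_n$. So the equation has the form \eqref{CF}, with coefficients that are continuous on the compact set $\cY$. They are positive if $\ell_n>0$, and hence nonnegative everywhere.

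It follows that there is a unique solution with $0\le k_n\le\ell_n$, and that it is continuous. Since $k_{n+1}<\Omega-2\alpha-\ell_n$, we have $k_n=0$ only if $\ell_n=0$. Also $k_n=\ell_n$ exactly when $\ell_n=0$ or $k_{n+1}=0$. These are the equality cases in (B).

\smallskip
\emph{Step 3: invariance of $\cX^\circ$.} Let $X\in\cX^\circ$ have the carrier $(y_n)$. By \eqref{lhat}, $0<\h\ell_n<L$. Step 1 applies also to the edge $(X_n,\h X_n)$, with $\beta$ in place of $\alpha$. It gives a M\"obius map $H_n$ taking $[0,L-k_n]$ increasingly onto $[k_n,L]$. Consistency around the cube \cite{ABS,Hiet} says that
\begin{equation}\label{CAC}
\h G_n\circ H_n=H_{n+1}\circ G_n
\end{equation}
as maps of the projective line.

Let $y$ run over $[0,y_n]$. Then $G_n(y)\le y_{n+1}<L-k_{n+1}$, so the right side of \eqref{CAC} stays in $[0,L)$. At $y=0$ we have $H_n(0)=k_n<L-\h\ell_n$, because $k_n+\h\ell_n\le\ell_n+\ell_{n+1}<L$. The value $H_n(y)$ cannot reach $L-\h\ell_n$, since $\h G_n$ sends that point to $L$. Thus $\h y_n=H_n(y_n)$ is less than $L-\h\ell_n$, and by \eqref{CAC} it is a carrier of $TX$.

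By the symmetries of $\cQ$, the row $RX$ has the carrier $L-y_{-n}$, and $(RTX,RX)$ solves the equation. This completes (B).

\smallskip
\emph{Step 4: the fluxes.} Let $M_n$ be the adjugate of $\cL(X_n,\h X_n;\beta,\lambda)$. Consider it at $\lambda=\alpha$. If $k_n>0$, it is invertible, by Step 1 with $(\beta,\alpha)$ in place of $(\alpha,\Lambda)$. If $k_n=0$, its kernel is the point $\h X_n-\alpha$, which differs from $\h X_{n+1}$. So $M_n\be(\h X_{n+1})\ne0$ at $\lambda=\alpha$, and by the lattice equation this vector is proportional to $\be(X_{n+1})$. Therefore the series
\[
t'_n=\be(X_{n+1})\cdot M_n\h\phi_n
\]
has $t'_n(0)\ne0$ everywhere on $\cX$. The coefficients $J_j$ of $\ln(t'_0(\varepsilon)/t'_0(0))$ are continuous on $\cX$.

On $\cX^\circ$, consistency gives $M_n\h N_n=\chi_nN_nM_{n+1}$ with a nonzero scalar $\chi_n$. Taking determinants and using \eqref{det}, we see that $\chi_n$ does not depend on $\lambda$. Uniqueness in \eqref{formal} gives $M_n\h\phi_n=t'_n\phi_n$, and then
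\[
\h t_n\,t'_n=\chi_n\,t_n\,t'_{n+1}.
\]
Thus $\Delta_mF_j=\Delta_nJ_j$ on $\cX^\circ$, and by continuity on $\cX$.

\smallskip
\emph{Step 5: decoupled rows.} Let $D$ be decoupled with period $N$, and put $\tau(\lambda)=\operatorname{tr}(\cL_{N-1}\cdots\cL_0)$. The product has determinant zero, so \eqref{formal} gives $\prod_nt_n=\pm\tau$. In particular $\tau(\alpha)\ne0$, and the sum of $F_j$ over a period is the $j$th Taylor coefficient of $\ln\tau$ at $\lambda=\alpha$.

The function $\tau$ is elliptic with lattice $\Gamma$. Its pole divisor is at most $NE$, where $E$ is the degree four divisor of the poles of $s(\lambda)$ and $s(\alpha-\lambda)$. To find the zeros, choose a nowhere vanishing entire vector $\ba(Z)$ proportional to $(s(Z),1)^T$. Multiply each $\cL_n$ by $\ba_2(\lambda)\ba_2(\alpha-\lambda)$, where $\ba_2$ is the second component, so that it becomes entire. By Proposition \ref{P:6}, the matrix of a singular edge is then an entire multiple of
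\[
x\mapsto\det\bigl(x,\ba(X_n+\lambda)\bigr)\,\ba(X_{n+1}-\lambda).
\]
Every letter ends with a singular edge, so the trace is a product of entire factors, one for each letter.

For a letter $(0)$ on the edge $n$, the factor contains $\det(\ba(X_n-\lambda),\ba(X_n+\lambda))$. This vanishes when $2\lambda\in\Gamma$.

For a letter $(\ell_n,0)$, we have $\cL_n\ba(X_n-\lambda)=e(\lambda)\,\ba(X_n-\lambda+\alpha)$ with an entire function $e$. The factor contains
\[
e(\lambda)\,\det\bigl(\ba(X_n-\lambda+\alpha),\ba(X_{n+1}+\lambda)\bigr).
\]
The determinant vanishes when $2\lambda+\ell_n\in\Gamma$. The function $e$ vanishes when $2\lambda\in\Gamma$. Indeed, in that case $X_n\pm\lambda$ are the same point, so by \eqref{pairs} its image is proportional to both $\ba(X_n-\lambda+\alpha)$ and $\ba(X_n-\lambda-\alpha)$. These two vectors are independent except at isolated values of $X_n$, so $e(\lambda)=0$ for all $X_n$ by continuity.

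Each edge thus contributes the four solutions of $2\lambda+\ell_n\in\Gamma$ modulo $\Gamma$. This accounts for $4N$ zeros, counted with multiplicity, and $NE$ has degree $4N$. So the divisor of $\tau$ is determined, and
\[
(\ln\tau)''=-4\sum_{n=0}^{N-1}\wp(2\lambda+\ell_n)+N\sum_{\lambda_0\in E}\wp(\lambda-\lambda_0)+\text{const}.
\]
Integration over a period shows that the constant is $N$ times a number independent of the row. For $j\ge2$, the mean of $F_j$ on $D$ is therefore a universal constant plus the mean of $-(2^j/j!)\,\wp^{(j-2)}(2\alpha+\ell_n)$. By \eqref{nuD} it equals $\int f_j\,d\nu_D$, with $f_j$ as in \eqref{fj}.

The constants together with $\wp$ and its derivatives span the algebra $\R[\wp,\wp']$. This algebra separates the points of $[2\alpha,2\alpha+L]\subset(0,\Omega)$. The Stone--Weierstrass theorem completes (C).
\end{proof}

\section{Conclusions}

We have proved that, on the phase spaces considered here, the Lax pairs of the ABS equations leave no continuous conserved quantity unaccounted for. For Q4 this holds for arbitrary continuous functions of the solution. For the other eight equations it holds for functions of the Riccati coefficient $w$. The class of a conserved density is found by averaging it over the rows $\dots,\ell,0,\ell,0,\dots$. In this description the Lax densities become the powers of $\ell$ for the eight equations, and the derivatives of $\wp(2\alpha+\ell)$ for Q4. The argument does not require Q4 to have the common Riccati equation of \cite{ZCS}, because all nine equations share the properties (A)--(C).

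The result has the following limits. It concerns real parameters in the ranges of Propositions \ref{P:5} and \ref{P:7}, and densities without explicit dependence on $n$ and $m$. Continuity is required up to the singular edges, which excludes the one logarithmic density of \cite{ZCS}. Equivalence is understood modulo uniform limits of total differences. Finally, the density attached to a general $f\in C[0,L]$ has a conserved sum on every periodic row and a conserved mean in every state, but we have not shown that it has a continuous flux.

It would be interesting to treat densities that are only square integrable with respect to a fixed state, and to extend the method to lattice equations of Boussinesq type.

\end{document}
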